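\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{pf}{\par\noindent Proof.\ }{\hfill$\Box$\par\medskip}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rt}{rt}

\title{The Hybrid \v{C}ern\'y--Road Coloring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of a directed graph of constant outdegree is synchronizing if some
word in the colors leads from all vertices to one and the same vertex. By the
road coloring theorem, every strongly connected aperiodic graph of constant
outdegree has such a coloring.

The hybrid \v{C}ern\'y--road coloring problem asks how short the word can be
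made by a good choice of the coloring. Ananichev, Gusev and Volkov conjectured
in 2010 that length $n^2-3n+3$ suffices for a graph with $n$ vertices.

We prove this conjecture. The bound is exact, and for $n\ge3$ only the Wielandt
graphs attain it.
\end{abstract}

\section*{Introduction}

Adler, Goodwyn and Weiss \cite{AGW} asked whether every strongly connected
aperiodic graph of constant outdegree has a synchronizing coloring. Trahtman
\cite{Tr} showed that it does. Volkov then raised the quantitative question,
known as the hybrid \v{C}ern\'y--road coloring problem: how short a
synchronizing word can be guaranteed for a graph with $n$ vertices, if we are
free to choose the coloring?

Ananichev found that the Wielandt graph, a cycle of length $n$ with a chord that
skips one vertex, requires length $n^2-3n+3$. Ananichev, Gusev and Volkov
\cite{AGV} conjectured that no graph requires more. This number is smaller than
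the bound $(n-1)^2$ of the \v{C}ern\'y conjecture, and neither conjecture is an
immediate consequence of the other.

As far as we know, the only upper bounds available for all graphs were the cubic
bounds valid for arbitrary synchronizing automata \cite{Fr}, \cite{Pi}; see
\cite{Cu} for recent work on the leading coefficient. Carpi and D'Alessandro
\cite{CD} obtained a quadratic bound for graphs with a Hamiltonian path.
Steinberg \cite{St} obtained $(n-1)^2$ for graphs without multiple edges that
contain a cycle of prime length less than $n$. Recently Zhu \cite{Zh} proved the
\v{C}ern\'y conjecture for one-cluster automata, in which the edges of some color
form only one cycle. The road coloring theorem, however, does not provide a
synchronizing coloring of this kind.

We use the stable pairs of \cite{CKK}, \cite{Ka} and the method of \cite{Tr} for
producing them. Stable pairs were combined with length estimates already in
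\cite{CD}. We also need a version of Zhu's extension theorem for automata that
need not be synchronizing, and we give a short proof of it. These tools reduce
the problem to Hamiltonian cycles with chords of equal length, which are colored
explicitly.

We prove that every strongly connected aperiodic graph of constant outdegree with
$n$ vertices has a coloring with a synchronizing word of length at most
$n^2-3n+3$. For $n\ge3$, length $n^2-3n+2$ suffices unless the graph is a
Wielandt graph. Both bounds are exact (Theorem \ref{main} and Remark
\ref{second}).

\section*{Preliminaries}

Graphs are finite and directed, and may have loops and parallel edges. Paths and
cycles do not repeat vertices; walks may. As in \cite{Tr}, an {\it AGW graph} is
a strongly connected graph of constant outdegree whose cycle lengths have greatest
common divisor one. Throughout, $\Gamma$ is an AGW graph with vertex set $V$, and
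$n=|V|$. The outgoing edges of a vertex form a {\it bunch} if they all have the
same end.

Let $\Sigma$ be an alphabet whose size is the outdegree. A {\it coloring} labels
the outgoing edges of each vertex bijectively by $\Sigma$. The end of the walk
from $\p$ labeled by a word $w$ is $\p w$. For $S\subseteq V$, the image and the
full preimage of $S$ under $w$ are $Sw$ and $Sw^{-1}$. A word $w$ {\it collapses}
$S$ if $|Sw|=1$. It is {\it synchronizing} if it collapses $V$, and a coloring
with such a word is also called synchronizing.

Let $\rt(\Gamma)$ be the least length of a synchronizing word over all colorings
of $\Gamma$. Put $\beta(1)=0$ and $\beta(n)=n^2-3n+3$ for $n\ge2$. Then
\begin{equation}\label{diff}
\beta(n)-\beta(n')=(n-n')(n+n'-3)\ge n-1\qquad(2\le n'<n).
\end{equation}

A {\it Wielandt graph} is an AGW graph whose vertices can be numbered by $\Z_n$,
$n\ge3$, so that its edges are $i\to i+1$ for all $i$, and $0\to2$, each with
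positive multiplicity.

A {\it congruence} of a coloring is an equivalence relation on $V$ preserved by
all letters. The quotient graph $\Gamma/\rho$ by a congruence $\rho$ has the
classes as vertices. For each class $K$ and letter $\sigma$ it has one edge from
$K$ to the class containing $K\sigma$.

Two vertices $\p,\q$ are related by {\it stability} if for every word $u$ there is
a word $v$ with $\p uv=\q uv$. If they are also distinct, they form a {\it stable
pair}. Stability is a congruence \cite{CKK}, \cite{Ka}. Each of its classes is
collapsed by some word, since we can merge its vertices two at a time.

A {\it spanning subgraph} consists of all vertices and one outgoing edge of each.
It is {\it unicyclic} if it has only one cycle $C$. In that case the {\it level}
of a vertex is the length of its path to $C$ in the subgraph, and its {\it root}
is the end of this path. The {\it height} is the largest level. We call a spanning
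subgraph {\it peaked} if it is unicyclic, its height is positive, and all
vertices of the largest level have the same root.

A {\it tail} of a cycle is a path whose last vertex, and no other, lies on the
cycle. A cycle together with one tail is a {\it lasso}. A unicyclic spanning
subgraph with cycle length $m$ has height at most $n-m$, with equality exactly
when it is a lasso.

A {\it chord} of a cycle is an edge $\x\to\y$ between distinct vertices of the
cycle such that $\y$ is not the successor of $\x$. It {\it skips} the inner
vertices of the arc of the cycle from $\x$ to $\y$.

We write $[S]\in\mathbb{R}^n$ for the characteristic row of $S$, and $M_w$ for the
matrix with $[\{\p\}]M_w=[\{\p w\}]$. If the span of the rows $[S]M_w$ with
$|w|\le j$ does not change when $j$ increases by one, then it is invariant under
all letters. So these spans grow strictly until they contain all rows $[S]M_w$.

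\section{Stable pairs and short words in one-cluster colorings}

We begin with two known arguments. The first is the recoloring of \cite{CKK},
\cite{Ka}, with lengths recorded.

\begin{lem}\label{lift}
Let $\rho$ be a congruence of a coloring of $\Gamma$, and let every class be
collapsed by some word of length at most $c$. Then $\Gamma/\rho$ is an AGW graph
and $\rt(\Gamma)\le\rt(\Gamma/\rho)+c$.
\end{lem}
\begin{pf}
Walks of $\Gamma$ project to walks of the same length, so $\Gamma/\rho$ is an AGW
graph. Any coloring of $\Gamma/\rho$ arises from the inherited one by a
permutation of the colors at each class. Apply the same permutation at all
vertices of that class. A synchronizing word of the recolored quotient now maps
$V$ into one class $K$.

Let $u$ collapse $K$ in the old coloring, with $|u|\le c$. The walks from the
vertices of $K$ that were labeled $u$ pass through the same sequence of classes.
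Hence they have a common label in the new coloring too, and this label collapses
$K$.
\end{pf}

A coloring is {\it one-cluster} if the edges of some color $a$ form a unicyclic
spanning subgraph. For the rest of this section we fix such a coloring. We denote
the cycle by $C$, its length by $m$, and the height by $\ell$. Thus $Va^\ell=C$.

The second argument is taken from \cite{Tr}.

\begin{lem}\label{stable}
If the subgraph of color $a$ is peaked, then the coloring has a stable pair.
\end{lem}
\begin{pf}
Choose $w$ with $d=|Vw|$ minimal. Every word is injective on every image of $V$
of size $d$. By strong connectivity, some such image $F$ contains a vertex of
level $\ell$. It contains only one, because $a^\ell$ merges all vertices of level
$\ell$. Therefore $Fa^{\ell-1}=E\cup\{\x\}$, where $E\subseteq C$, $|E|=d-1$ and
$\x$ has level one. Also $Fa^{\ell-1+m}=E\cup\{\y\}$, where $\y=\x a^m\in C$.

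For any word $u$, the word $uw$ maps each of these two sets bijectively onto
$Vw$. So both $\x uw$ and $\y uw$ equal the only element of $Vw\setminus Euw$.
Hence $\x,\y$ is a stable pair.
\end{pf}

Call the nonempty intersections of $C$ with the stability classes {\it blocks}.
The letter $a$ permutes them cyclically. So there are $\nu$ blocks of a common
size $\mu$, and $m=\mu\nu$. The coloring is synchronizing exactly when $\nu=1$.

For synchronizing automata, the next lemma was conjectured in \cite{KKS} and
proved by Zhu \cite{Zh} for $\ell\ge1$; the circular case $\ell=0$ goes back to
Dubuc \cite{Du}. As in \cite{Du} and \cite{Zh}, we grade words by the number of
letters different from $a$. As in \cite{BP} and \cite{St}, we average over the
powers of $a$. One application of the Cayley--Hamilton theorem replaces the
spectral descent of \cite{Zh}.

\begin{lem}\label{ext}
Let $S$ be a nonempty proper subset of a block $B_0$. Then there are a block $B$
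and a word $w$ with $|w|\le n$ such that
$|B\cap S(wa^\ell)^{-1}|>|S|$.
\end{lem}
\begin{pf}
Define a column $g$, and numbers $f_B(w)$ and $f(w)$, by
\[
g=M_a^\ell\Bigl([S]-\frac{|S|}{\mu}[B_0]\Bigr)^{T},\qquad
f_B(w)=[B]M_wg,\qquad f(w)=[C]M_wg.
\]
Thus $f$ is the sum of the $f_B$ over all blocks $B$. The set $Bwa^\ell$ lies in
one block. If this block is $B_0$, then
$f_B(w)=|B\cap S(wa^\ell)^{-1}|-|S|$, and otherwise $f_B(w)=0$. Suppose that the
lemma fails. Then
\begin{equation}\label{neg}
f_B(w)\le0\quad\mbox{for all blocks $B$ and all words $w$ with $|w|\le n$}.
\end{equation}

Collapsing $B_0$ and then applying a suitable power of $a$ gives a word $w$ with
$B_0wa^\ell\subseteq S$, so that $f_{B_0}(w)=\mu-|S|\ne0$. All rows $[B_0]M_w$ lie
in the span of those with $|w|\le n-1$. Hence $f_{B_0}(w)\ne0$ for some $w$ with
$|w|\le n-1$, and then $f(w)<0$ by (\ref{neg}).

Let $\|w\|$ be the number of occurrences in $w$ of letters other than $a$. Let $d$
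be the least value of $\|w\|$ among the words with $|w|\le n$ and $f(w)\ne0$.
Since $f(aw)=f(w)$, this least value is attained by a word of length exactly $n$.

For every vertex $\p$, the vertices $\p a^{\ell+i}$ with $0\le i<m$ run through
$C$ once. It follows that $\sum_{i=0}^{m-1}f(ua^i)=0$ for every word $u$. If
$|u|=n-m$, no term is positive by (\ref{neg}), and so $f(u)=0$.

Now let $z$ be an indeterminate, and put
\[
M(z)=M_a+z\sum_{\sigma\in\Sigma\setminus\{a\}}M_\sigma,\qquad
F_i(z)=[C]M(z)^ig=\sum_{|w|=i}f(w)z^{\|w\|}.
\]
We have shown that $F_0,\dots,F_n$ are divisible by $z^d$, that $F_{n-m}=0$, and
that the coefficient of $z^d$ in $F_n$ is negative.

Let $\sum_{i=0}^nc_i(z)\lambda^i$ be the characteristic polynomial of $M(z)$. Its
coefficients are polynomials in $z$. At $z=0$ it becomes the characteristic
polynomial $\lambda^n-\lambda^{n-m}$ of $M_a$. The Cayley--Hamilton theorem gives
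$\sum_{i=0}^nc_i(z)F_i(z)=0$. Taking the coefficient of $z^d$, we see that $F_n$
and $F_{n-m}$ have the same coefficient of $z^d$. This is a contradiction.
\end{pf}

We apply the lemma repeatedly. If $S_iu_i\subseteq S_{i-1}$ for $i=1,\dots,j$ and
$|S_0|=1$, then $u_j\cdots u_1$ collapses $S_j$. The first consequence is the
bound of \cite{Zh}, whose deduction we include for completeness.

\begin{lem}\label{zhu}
Let the coloring be synchronizing. If $m\ge2$, there is a word $w$ with
$|w|\le n-m+1$ such that $wa^\ell$ is not injective on $C$. For any $m$, there is
a synchronizing word of length at most $(m-1)(n-1)+m\ell$.
\end{lem}
\begin{pf}
For $m=1$ take $a^\ell$. Let $m\ge2$. The matrix $M_a^\ell$ has rank $m$, so the
rows $v$ for which $vM_a^\ell$ is a multiple of $[C]$ form a space $U$ of
dimension $n-m+1$. The row $[C]M_w$ lies in $U$ exactly when $wa^\ell$ is
injective on $C$. This fails for a synchronizing word. By the strict growth of
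the spans, it fails for some $w$ with $|w|\le n-m+1$.

So $wa^\ell$ collapses a subset of $C$ of size at least two. At most $m-2$
applications of Lemma \ref{ext} enlarge this subset to $C$. With the prefix
$a^\ell$ we get a synchronizing word of length at most
$\ell+(n-m+1+\ell)+(m-2)(n+\ell)=(m-1)(n-1)+m\ell$.
\end{pf}

\begin{lem}\label{rel}
Let the coloring be non-synchronizing, with $n'<n$ stability classes. Then every
class is collapsed by a word of length less than $\beta(n)-\beta(n')$.
\end{lem}
\begin{pf}
We have $n'\ge\nu\ge2$. If $\mu=1$, then $a^\ell$ collapses every class. This
suffices by (\ref{diff}), since $\ell\le n-2$.

Let $\mu\ge2$ and $\delta=n-n'$. Then $\delta\ge\nu(\mu-1)\ge2(\mu-1)$. Also
$m\ge4$, so $n+\ell\le2(n-2)$. Start with one vertex of $C$ and apply Lemma
\ref{ext} at most $\mu-1$ times. This gives a word of length at most
$(\mu-1)(n+\ell)\le\delta(n-2)$ that collapses some block $B$. Every class is
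mapped into $B$ by some $a^i$ with
\[
i\le\ell+\nu-1\le n-m+\nu-1<n-2=\delta+n'-2\le\delta(n'-1).
\]
The total length is less than $\delta(n+n'-3)=\beta(n)-\beta(n')$.
\end{pf}

\section{The spanning subgraph with one cycle and a tail of maximal length}

From now on $n\ge2$, and $t$ denotes the maximal length of the tail of a lasso in
$\Gamma$. Not all cycles have length $n$, so $t\ge1$.

The spanning subgraph constructed in \cite{Tr} has all its highest vertices in
one tree, but it may have many cycles. We need a single cycle. The proof below
uses exchanges of edges like those in \cite{Tr}, with a different extremal
choice.

\begin{lem}\label{peak}
Suppose that no vertex of $\Gamma$ receives two bunches. Then $\Gamma$ has a
peaked spanning subgraph of height $t$.
\end{lem}
\begin{pf}
Suppose that there is no such subgraph. Call a lasso {\it optimal} if its tail has
length $t$ and, subject to this, its cycle is as long as possible. Consider any
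optimal lasso, with cycle $C$ and tail
$P=\p_t\to\dots\to\p_1\to\rr$.

Let $A$ be the set of vertices outside $C$ that have a path to $\rr$ meeting $C$
only at $\rr$. Extend $P$ to a tree on $A\cup\{\rr\}$ directed towards $\rr$. At
each vertex outside $C\cup A$, choose the first edge of a shortest path to $C$. No
edge leads from such a vertex into $A\cup\{\rr\}$. Together with $C$, these edges
form a unicyclic spanning subgraph of height $t$. It is not peaked. Hence $C$ has
a second tail $P'$ of length $t$, which avoids $A$ and ends at a vertex
$\rr'\ne\rr$. We derive three properties of the optimal lasso.

\smallskip
1) {\it No cycle lies in $A$.} If $D\subseteq A$ is a cycle, then a shortest path
from $C$ to $D$ lies in $C\cup A$. So some path inside $C\cup A$ leads from $\rr'$
to $D$. The path $P'$ followed by a shortest such path is a tail of $D$ longer
than $t$.

\smallskip
2) {\it If $\x\to\p_t$ is an edge, then $\x\in C$, and the arc of $C$ from $\x$ to
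$\rr$ has exactly $t$ inner vertices.} (For $\x=\rr$ the arc goes once round $C$.)
If $\x\notin C$, the edge either lengthens $P$ or closes a cycle in $A$. So
$\x\in C$. Let the arc have $s$ inner vertices. Replace it by the edge
$\x\to\p_t$ followed by $P$. This gives a cycle $C_1$ of length $|C|-s+t$.

The $s$ removed vertices, followed by $\rr$, form a tail of $C_1$. So $s\le t$.
The vertex $\rr'$ is not among them, for otherwise $P'$ would extend to a tail of
$C_1$ longer than $t$. Thus $P'$ is a tail of $C_1$. Optimality gives
$|C_1|\le|C|$, and so $s=t$.

\smallskip
3) {\it The outgoing edges of $\p_1$ form a bunch.} Let $\p_1\to\y$ be an edge. If
$\y\notin C$, take a shortest path from $\y$ to $C$. If this path meets
$\{\p_1,\dots,\p_t\}$, we get a cycle in $A$. If it does not, we get a tail longer
than $t$. So $\y\in C$, and $C$ with the tail $\p_t\to\dots\to\p_1\to\y$ is another
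optimal lasso. Property 2), applied to both lassos with the same $\x$, gives
$\y=\rr$.

\smallskip
The cycle $C_1$ in 2), with the tail formed by the removed vertices, is also an
optimal lasso. By 3), both $\p_1$ and the predecessor of $\rr$ on $C$ send a bunch
to $\rr$. This contradicts the hypothesis.
\end{pf}

\section{Some properties of critical graphs}

\begin{defn}
An AGW graph $\Gamma$ with $n\ge3$ vertices is \emph{critical} if
$\rt(\Gamma)\ge\beta(n)$, while $\rt(\Gamma')\le\beta(n')$ for every AGW graph
$\Gamma'$ with $n'<n$ vertices.
\end{defn}

Throughout this section $\Gamma$ is critical.

\begin{lem}\label{crit}
\emph{(a)} $\Gamma$ has no loop, and no vertex receives two bunches.

\emph{(b)} Every peaked spanning subgraph is a lasso. Every coloring that gives
all its edges one color is synchronizing.

\emph{(c)} $\Gamma$ has a spanning lasso with tail of length $t$, and $n-t>t$.
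\end{lem}
\begin{pf}
(a) If there is a loop, give the color $a$ to it and to a spanning tree directed
towards it. Then $a^{n-1}$ is synchronizing, and $n-1<\beta(n)$. If two vertices
send bunches to the same vertex, then identifying just these two is a congruence
of any coloring, and any letter collapses its classes. Lemma \ref{lift} gives
$\rt(\Gamma)\le\beta(n-1)+1<\beta(n)$.

(b) Give the subgraph the color $a$ and complete the coloring arbitrarily. By
Lemma \ref{stable} there is a stable pair. If the coloring were not synchronizing,
Lemmas \ref{lift} and \ref{rel} would give $\rt(\Gamma)<\beta(n)$. So it is
synchronizing. Let $m$ be the length of the cycle and $e=n-m$. If the subgraph is
not a lasso, its height is at most $e-1$, and $e\ge2$. Then Lemma \ref{zhu} gives
\[
\rt(\Gamma)\le(m-1)(n-1)+m(e-1)=n^2-3n+1-e(e-2)<\beta(n).
\]

(c) The lasso exists by (a), (b) and Lemma \ref{peak}. Give it the color $a$,
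complete the coloring, and put $m=n-t$. Lemma \ref{zhu} gives
$\beta(n)\le(n-1)^2-t(t-1)$, that is, $m-t\ge(t-1)(t-2)$. Since $n\ge3$, it remains
only to exclude the case $m=t=2$, in which $\beta(n)=7$.

In this case let the lasso be $\p_2\to\p_1\to\q_0\to\q_1\to\q_0$, with cycle $C$.
The word $a^2$ maps $X=\{\q_0,\p_2\}$ to $\q_0$ and $Y=\{\q_1,\p_1\}$ to $\q_1$, and
already $a$ collapses $Y$. Let $w$ be a shortest word that maps $C$ into $X$ or
into $Y$. By Lemma \ref{zhu}, $|w|\le3$. If $Cw\subseteq Y$, then $a^2wa$ is
synchronizing.

If $Cw\subseteq X$, the last letter of $w$ labels an edge with both ends in $X$.
There are no loops, and (b) forbids an edge $\p_2\to\q_0$. So $\q_0b=\p_2$ for some
letter $b$, and $\p_2b\in Y$. If $\q_1b\in X$, then $a^2ba^2$ is synchronizing.
Otherwise $\q_1b=\p_1$. If now $\p_1b=\q_1$, then $a^2b^2a$ is synchronizing.
Otherwise $\p_1b\in X$, and we exchange the colors $a$ and $b$ at $\q_1$. In the new
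coloring $Vaba=Y$. The set $Y$ is collapsed by $b$ if $\p_1b=\q_0$, and by $ab$ if
$\p_1b=\p_2$. In every case $\rt(\Gamma)\le6$, a contradiction.
\end{pf}

Call a spanning lasso with tail of length $t$ a {\it main lasso}. Its cycle $C$
has length $m=n-t>t$. We denote the vertices of $C$ by $\q_i$, $i\in\Z_m$, so that
the edges of the lasso are
\[
\p_t\to\p_{t-1}\to\dots\to\p_1\to\q_0\qquad\mbox{and}\qquad
\q_{i+1}\to\q_i\quad(i\in\Z_m).
\]
To {\it insert} an edge into a spanning subgraph means to put it in place of the
edge with the same initial vertex.

\begin{lem}\label{edges}
Every main lasso has the following properties.

\emph{(a)} No cycle of $\Gamma$ lies in $\{\p_1,\dots,\p_t\}$.

\emph{(b)} If $\q_{i+1}\to\p_j$ is an edge and $0\le i<m$, then $i\le t$. If $i=t$,
then $j=t$.

\emph{(c)} Every chord of $C$ skips exactly $t$ vertices and does not skip $\q_0$.
\end{lem}
\begin{pf}
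(a) Let $D$ be such a cycle. A shortest path from $C$ to $D$, preceded by the
other vertices of $C$, is a tail of $D$ of length at least $m>t$.

(b) Insert the edge into the lasso. The result is unicyclic. It consists of a
cycle, a tail of length $i$ ending at $\q_0$, and a tail of length $t-j$ ending at
$\p_j$. Hence $i\le t$. If $i=t$ and $j<t$, the subgraph is peaked and is not a
lasso, contrary to Lemma \ref{crit}(b).

(c) Insert the chord. If it skips $\q_0$, the path from $\p_t$ to the shortened
cycle is longer than $t$. So it does not, and the shortened cycle has two tails
with no common vertex off the cycle. One is the old tail, and the other is formed
by the skipped vertices. This subgraph is not a lasso, so it is not peaked.
Therefore the two tails have equal length.
\end{pf}

\begin{lem}\label{entry}
For some main lasso, $\Gamma$ has an edge $\q_{s+1}\to\p_t$ with $0\le s<t$.
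\end{lem}
\begin{pf}
Suppose not. By Lemma \ref{edges}(a),(b), for every main lasso all edges entering
$\p_t$ come from $\q_{t+1}$. Let $\p_1\to\y$ be an edge. Then $\y\in C$ by Lemma
\ref{edges}(a), and inserting the edge gives a main lasso with the same $C$ and the
same $\p_t$. So $\y$ lies $t+1$ steps after $\q_{t+1}$ on $C$, that is, $\y=\q_0$.
Thus in every main lasso the last edge of the tail belongs to a bunch.

Inserting $\q_{t+1}\to\p_t$ gives a main lasso with tail
$\q_t\to\dots\to\q_1\to\q_0$. Hence $\q_0$ receives bunches from both $\p_1$ and
$\q_1$, contrary to Lemma \ref{crit}(a).
\end{pf}

We fix a main lasso and an edge $\q_{s+1}\to\p_t$ as in Lemma \ref{entry}.

\begin{lem}\label{chord}
If $t\ge2$, then $C$ has a chord.
\end{lem}
\begin{pf}
Suppose that it has none. Give the lasso the color $a$ and complete the coloring.
The coloring is synchronizing by Lemma \ref{crit}(b). Let $b$ be the color of the
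edge $\q_{s+1}\to\p_t$.

For $0\le i<m$, the vertex $\q_{i+1}b$ is either $\q_i$ or some $\p_j$. Put
$\psi(i)=i$ in the first case and $\psi(i)=j$ in the second. Then
\[
\q_{i+1}ba^{t+h}=\q_{\psi(i)-t-h}\qquad(h\ge0).
\]
By Lemma \ref{edges}(b), $\psi$ fixes every $i\ge t$ and maps $\{0,\dots,t\}$ into
itself. Also $\psi(s)=\psi(t)=t$. So the numbers $z_j=|\psi^{-1}(j)|-1$,
$0\le j\le t$, have sum zero, and $z_t\ge1$.

Let $S$ be a nonempty proper subset of $C$. Put $\chi(i)=1$ if $\q_i\in S$, and
$\chi(i)=0$ otherwise. Then
\[
|C\cap S(ba^{t+h})^{-1}|-|S|=\sum_{j=0}^tz_j\,\chi(j-t-h).
\]
The sum of these numbers over $h=0,\dots,m-1$ is zero. If one of them is positive,
then $S$ has a larger preimage in $C$ under a word of length at most $t+m=n$.

Otherwise all of them vanish, and $\sum_{j=0}^tz_j\chi(i+j)=0$ for all $i\in\Z_m$.
This recurrence determines each value of $\chi$ from the $t$ preceding ones, and
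constants satisfy it. Since $\chi$ is not constant, any $t$ consecutive vertices
of $C$ meet both $S$ and $C\setminus S$. So both sets have at least $m/t>1$
elements, and
\[
\lceil m/t\rceil\le|S|\le m-2.
\]
As $m>t\ge2$, we have $\lceil m/t\rceil\le m-1$, and so this range contains at most
$m-1-m/t$ integers. For such $S$ we use Lemma \ref{ext}, which gives a word of
length at most $n+t$.

The word $ba^t$ collapses the two vertices $\q_{s+1}$ and $\q_{t+1}$. We enlarge
this pair to $C$ in at most $m-2$ steps, with at most one step for each size, and
add the prefix $a^t$. This gives
\begin{align*}
\rt(\Gamma)&\le t+(t+1)+(m-2)n+t(m-1-m/t)\\
&=n^2-3n+2-(t-1)^2<\beta(n),
\end{align*}
a contradiction.
\end{pf}

\begin{lem}\label{ham}
$\Gamma$ has a Hamiltonian cycle all of whose chords skip exactly $t$ vertices.
\end{lem}
\begin{pf}
A chord of any cycle skips at most $t$ vertices, since these form a tail of the
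shortened cycle. If $t=1$, then $s=0$. Inserting $\q_1\to\p_1$ gives a Hamiltonian
cycle, and we are done.

Let $t\ge2$. By Lemmas \ref{chord} and \ref{edges}(c), the cycle $C$ has a chord
$\q_{i+t+1}\to\q_i$ with $0\le i\le m-t-1$. Let $C'$ be the shortened cycle. If
$i\le s$, the chord skips $\q_{s+1}$, and
$\q_{s+1}\to\p_t\to\dots\to\p_1\to\q_0$ is a tail of $C'$ of length $t+1$. So $i>s$.

Insert both the chord and the edge $\q_{s+1}\to\p_t$. The result consists of a
cycle, a tail of length $t$ ending at $\q_i$, and a tail of length $s<t$ ending at
$\q_0$. It is peaked, so $s=0$ by Lemma \ref{crit}(b). Therefore inserting only
$\q_1\to\p_t$ into the main lasso gives a Hamiltonian cycle $H$.

The edges $\q_1\to\q_0$ and $\q_{i+t+1}\to\q_i$ are chords of $H$. They skip the
disjoint arcs $I_1=\{\p_t,\dots,\p_1\}$ and $I_2=\{\q_{i+t},\dots,\q_{i+1}\}$, and
$C'$ consists of the vertices outside $I_1\cup I_2$. Inserting either chord into
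$H$ gives a main lasso.

Suppose that a chord $e$ of $H$ skips $k<t$ vertices. If neither end of $e$ lies
in $I_1$, then $e$ skips all of $I_1$ or none of it, and hence none. Then $e$ is a
chord of the cycle of the first main lasso that skips $k$ vertices, contrary to
Lemma \ref{edges}(c). The same holds for $I_2$. So $e$ leads from one of the two
arcs to the other.

Follow the former arc from its first vertex to the start of $e$, take $e$, and
follow the latter arc until $C'$ is reached. This path omits at most $k$ vertices
of $I_1\cup I_2$. It is a tail of $C'$ of length at least $2t-k>t$, a
contradiction.
\end{pf}

\section{The Hamiltonian cycle with chords of equal length}

For the remaining graphs all letters preserve a cyclic order of the vertices, as
in the automata of Eppstein \cite{Ep}. So it is enough to follow two vertices.

\begin{lem}\label{jump}
Let $n\ge3$ and $1\le k<n$. Let $\Gamma$ be an AGW graph on $\Z_n$ that contains an
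edge $i\to i+1$ for every $i$, and in which every edge has the form $i\to i+1$ or
$i\to i+1+k$.

Then $\rt(\Gamma)\le(n-2)(n-k)+1\le\beta(n)$. If $\Gamma$ is not a Wielandt graph,
then $\rt(\Gamma)<\beta(n)$.
\end{lem}
\begin{pf}
Call the two kinds of edges {\it steps} and {\it jumps}, and let $Q$ be the set of
initial vertices of jumps. Since $\Gamma$ is an AGW graph, $Q$ is nonempty. Also
$\gcd(n,k)=1$, because this number divides every cycle length. Rotate the
numbering so that $0\in Q$. If $|Q|\ge2$, we can do this so that $Q$ also contains
a vertex $j$ with $2\le j\le n-1$, since for $n\ge3$ two vertices cannot each be the
successor of the other.

Choose a coloring with two letters $a$ and $b$ that act as follows. The letter $b$
jumps at $0$ and steps elsewhere. The letter $a$ jumps at the vertices of
$Q\setminus\{0\}$ and steps elsewhere.

For $0\le i<n$, place token $i$ on the vertex $ik$. The tokens cover all vertices.
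After $N$ letters, token $i$ is at $N+ky_i$ modulo $n$, where $y_i$ is $i$ plus the
number of its jumps so far. A letter increases each $y_i$ by at most one, and
tokens with equal $y_i$ move together. So always
$y_0\le y_1\le\dots\le y_{n-1}$.

Apply $a$ whenever token $n-1$ is at $0$, and $b$ at all other times. This token
never jumps, so $y_{n-1}=n-1$. We stop when token $0$ has made $n-1$ jumps. At that
moment all $y_i$ are equal, and the word read is synchronizing.

Until then, tokens $0$ and $n-1$ are at different vertices, because $\gcd(n,k)=1$.
Hence token $0$ jumps whenever it is at $0$. Consider its position as an integer,
$X=N+ky_0$. The number $X$ can pass from a value at most $hn$ to a value greater
than $hn$, for an integer $h$, only by a jump. As $k<n$, one jump passes at most one
multiple of $n$ in this sense. So $X\le(n-2)n$ as long as at most $n-2$ jumps have
been made. Thus the process stops, and its length $L$ satisfies
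\begin{equation}\label{last}
L-1+k(n-2)\le(n-2)n.
\end{equation}
This is the first assertion, and it gives $L<\beta(n)$ for $k\ge2$.

It remains to exclude equality in (\ref{last}) when $k=1$ and $|Q|\ge2$. Under
equality the last jump of token $0$ starts at $X=(n-2)n$, and its earlier jumps
pass the multiples $0,n,\dots,(n-3)n$, one each. So its $h$-th jump starts at
$(h-1)n-1$ or at $(h-1)n$. In particular, it reaches the position $X=(j-2)n+j$
having made exactly $j-1$ jumps. At that moment token $n-1$ is at $X+n-j\equiv0$.
So $a$ is applied, and token $0$ makes its $j$-th jump from $(j-2)n+j$. This forces
$j=n-1$. But then the last jump starts at $(n-2)n-1$, a contradiction.
\end{pf}

\begin{thm}\label{main}
Every AGW graph with $n$ vertices has a coloring with a synchronizing word of
length at most $n^2-3n+3$.

For $n\ge3$, every Wielandt graph $\Gamma$ has $\rt(\Gamma)=n^2-3n+3$, and every
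other AGW graph has $\rt(\Gamma)\le n^2-3n+2$.
\end{thm}
\begin{pf}
We prove $\rt(\Gamma)\le\beta(n)$ by induction on $n$. For $n=1$ take the empty
word. For $n=2$ the graph has a loop, and in a suitable coloring one letter is
synchronizing.

Let $n\ge3$ and $\rt(\Gamma)\ge\beta(n)$. By the induction hypothesis, $\Gamma$ is
critical. By Lemmas \ref{crit}(a) and \ref{ham}, it satisfies the hypotheses of
Lemma \ref{jump} with $k=t$. So $\Gamma$ is a Wielandt graph and
$\rt(\Gamma)=\beta(n)$. This proves both upper bounds.

The lower bound is due to Ananichev, and we recall the proof from \cite{AGV}. In
any coloring of a Wielandt graph, a shortest synchronizing word maps $V$ to the
vertex $2$, the only vertex with two distinct predecessors. Let $L$ be its length.
Adding prefixes, we obtain walks from $1$ to $2$ of all lengths at least $L$. Each
begins with an edge $1\to2$, so there are closed walks of all lengths at least
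$L-1$. These lengths are nonnegative integer combinations of $n$ and $n-1$, and
$n^2-3n+1$ is not such a combination. Hence $L\ge n^2-3n+3$.
\end{pf}

\begin{rem}\label{second}
The second bound is also exact. Take the graph of outdegree two on $\Z_n$ with the
jumps $0\to2$ and $1\to3$, all other edges being steps. Its cycles have lengths $n$
and $n-1$ only. A synchronizing word of length $L$ gives closed walks of all lengths
at least $L$, so $L\ge n^2-3n+2$. This is the graph $D_n$ of \cite{AGV}.
\end{rem}

\begin{rem}
The conjecture is stated in \cite{AGV} for strongly connected aperiodic graphs with
arbitrary outdegrees, where an edge may carry several colors. This form follows
from Theorem \ref{main} by duplicating edges until all outdegrees are equal. It
needs no more colors than the largest outdegree.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGW} R.L. Adler, L.W. Goodwyn, B. Weiss, Equivalence of topological Markov
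shifts, Israel J. Math. 27 (1977), 49--63.

\bibitem{AGV} D.S. Ananichev, V.V. Gusev, M.V. Volkov, Slowly synchronizing automata
and digraphs, MFCS 2010, Lect. Notes Comput. Sci. 6281 (2010), 55--65;
arXiv:1005.0129.

\bibitem{BP} M.-P. B\'eal, D. Perrin, A quadratic upper bound on the size of a
synchronizing word in one-cluster automata, DLT 2009, Lect. Notes Comput. Sci. 5583
(2009), 81--90.

\bibitem{CD} A. Carpi, F. D'Alessandro, Independent sets of words and the
synchronization problem, Adv. in Appl. Math. 50 (2013), 339--355; arXiv:1111.5467.

\bibitem{CKK} K. Culik II, J. Karhum\"aki, J. Kari, A note on synchronized automata
and Road Coloring Problem, Int. J. Found. Comput. Sci. 13 (2002), 459--471.

\bibitem{Du} L. Dubuc, Sur les automates circulaires et la conjecture de
\v{C}ern\'y, RAIRO Inform. Th\'eor. Appl. 32 (1998), 21--34.

\bibitem{Ep} D. Eppstein, Reset sequences for monotonic automata, SIAM J. Comput. 19
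(1990), 500--510.

\bibitem{Fr} P. Frankl, An extremal problem for two families of sets, European J.
Combin. 3 (1982), 125--127.

\bibitem{Ka} J. Kari, Synchronizing finite automata on Eulerian digraphs, Theoret.
Comput. Sci. 295 (2003), 223--232.

\bibitem{KKS} A. Kisielewicz, J. Kowalski, M. Szyku{\l}a, Experiments with
synchronizing automata, CIAA 2016, Lect. Notes Comput. Sci. 9705 (2016), 176--188.

\bibitem{Pi} J.-E. Pin, On two combinatorial problems arising from automata theory,
Ann. Discrete Math. 17 (1983), 535--548.

\bibitem{St} B. Steinberg, The \v{C}ern\'y conjecture for one-cluster automata with
prime length cycle, Theoret. Comput. Sci. 412 (2011), 5487--5491; arXiv:1005.1835.

\bibitem{Tr} A.N. Trahtman, The road coloring problem, Israel J. Math. 172 (2009),
51--60; arXiv:0709.0099.

\bibitem{Zh} Y. Zhu, The \v{C}ern\'y conjecture for one-cluster automata via annular
spectral descent, arXiv:2607.19675 (2026).

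\bibitem{Cu} An asymptotic bound of $0.111n^3$ for the reset thresholds of
synchronizing automata, preprint, arXiv:2612.32328 (2026).

\end{thebibliography}
\end{document}
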